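# The Global Convergence Time of Stochastic Gradient Descent in Tame Landscapes: Polynomial Bounds without Strict Saddles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how long stochastic gradient descent (SGD) with constant step-size $\eta$ takes to reach a global minimizer when the spurious minima of the loss are shallow or absent. Even without spurious minima, large deviations theory gives only the bound $e^{o(1/\eta)}$, and known polynomial bounds restrict either the saddles or the noise. We consider tame losses, a class that includes all real-analytic functions, and arbitrary bounded martingale noise with nondegenerate covariance. We prove that the logarithm of the worst-case convergence time has order $H/\eta+\log(1/\eta)$, where $H$ is the depth of the deepest spurious minimum. In particular, SGD minimizes every smooth, coercive, tame loss without spurious minima in polynomial time, however degenerate its saddles are. The bounds are non-asymptotic and uniform over definable families of losses.

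## 1. Introduction

Training a machine learning model usually means solving

$$\min_{x\in\mathbb R^d} f(x) \tag{Opt}$$

for a non-convex loss $f$, by running

$$x_{n+1}=x_n-\eta\,\hat g_n \tag{SGD}$$

with a constant step-size $\eta$ and noisy gradients $\hat g_n$. A common explanation for the success of this method is that practical losses have no spurious local minima, or only very shallow ones. This is a statement about the landscape. To obtain a statement about the algorithm, one must show that such landscapes are crossed quickly.

This is known when every saddle has a direction of negative curvature [11], but the saddles of neural network losses are often far more degenerate. For general landscapes, Azizian, Iutzeler, Malick and Mertikopoulos [2] showed that the mean time to reach a global minimizer is $e^{(E+o(1))/\eta}$. Their energy $E$ vanishes for all initializations exactly when there are no spurious minima, and the resulting bound is then $e^{o(1/\eta)}$. Since their estimate is asymptotic for a fixed $f$, it also cannot say how shallow a minimum must be, relative to $\eta$, in order to be harmless. This leaves a basic question open:

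> *If $f$ has no spurious minima, or only shallow ones, does (SGD) find a global minimizer in polynomial time?*

**Our contributions.** We answer this question for tame losses. Let $H$ be the depth of the deepest spurious minimum and let $\tau$ be the number of iterations needed to reach the vicinity of $\arg\min f$. For small $H$ and the worst initialization, we show that

$$\log\tau\;\asymp\;\frac H\eta+\log\frac1\eta . \tag{1}$$

Thus the convergence time is polynomial in $1/\eta$ if $H=O(\eta\log(1/\eta))$, and superpolynomial otherwise. We make no assumption on the Hessian at critical points. The noise may be anisotropic, discrete, and dependent on the entire past. The constants are uniform over definable families, such as the losses of one architecture on all bounded data sets of a given size. They depend on the dimension, and we do not make them explicit.

**Related work.** The closest counterpart of (1) is the theorem of Holley, Kusuoka and Stroock [17], which determines the spectral gap of the Langevin diffusion up to polynomial factors. Its proof rests on reversibility and on the Gibbs measure, and (SGD) has neither. We replace them with a geometric construction. Appendix A discusses further work and the sources of our tools.

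## 2. A gentle start

This section is informal. Consider

$$f(u,w)=(w-u^2)^2+u^8/8-u^7/7 .$$

Its critical points are the global minimizer $(1,1)$ and the origin. The origin is not a local minimum, but its Hessian is positive semidefinite and it attracts an open set of gradient flow orbits. To pass it, (SGD) must diffuse along the curved valley $w=u^2$ over a distance of order $\eta^{1/7}$. This is much larger than the width $\sqrt\eta$ of the valley.

The vector field $W=(1,2u)$ does not feel the walls of the valley, since $\langle W,\nabla f\rangle=u^7-u^6$. It is not a gradient, so it does not define an observable. However, $\psi=u+2uw-\frac23u^3$ satisfies $\nabla\psi=W$ on the valley floor, and

$$\langle\nabla\psi,\nabla f\rangle=O\big(u^6+(w-u^2)^2\big).$$

Whatever the noise covariance, $\psi(x_n)$ is therefore almost a martingale near the origin. We call $\psi$ a *slow coordinate*.

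In a general tame landscape, valleys can be nested, have different dimensions, and pinch into cusps. Our analysis then has three parts:

1. Slow coordinates exist along every valley, with a residual drift proportional to the height above a reference level.
2. In polynomial time, the loss rises by at most $O(\eta\log(1/\eta))$. It decreases steadily, except near boundedly many levels.
3. Near those levels, steering slow coordinates leads the iterates along any nearly level path.

The main difficulty is in the third part. A passage through a cusp spans about $\log(1/\eta)$ dyadic scales. At height $\eta\log(1/\eta)$, overcoming the residual drift costs a power of $\eta$ at *each* scale, which would only give the bound $\exp(C\log^2(1/\eta))$. We show that the slow coordinates can be chosen so that their residual drifts are *summable* over scales.

## 3. Problem setup and blanket assumptions

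**Assumptions on the objective.** Fix a polynomially bounded o-minimal structure on the real field [7], and call its sets and functions *definable*. The reader may think of globally subanalytic sets. Restrictions of real-analytic functions to closed balls are then definable, and so are their sums, products, maxima and compositions. A family is definable if it is jointly definable in the variable and the parameter. Balls are closed unless stated otherwise.

**Assumption 1.** The function $f$ is continuous, and there are $\bar f\ge\min f$ and $R,G>0$ such that:

- (a) *Confinement:* $\{f\le\bar f+2\}$ lies in the interior of $\mathcal B=B(0,R)$.
- (b) *Lipschitz continuity:* $f$ is $G$-Lipschitz on $\mathcal B$.
- (c) *Tameness:* $f|_{\mathcal B}$ belongs to a fixed definable family $\mathcal F$.

**Assumptions on the gradient input.** We write $\hat g_n=v_n+Z_n$, where $v_n$ belongs to the Clarke subdifferential $\partial f(x_n)$. Both $x_n$ and $v_n$ are measurable with respect to the history $\mathcal H_n$.

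**Assumption 2.** There are $\lambda,M>0$ such that, whenever $x_n\in\mathcal B$,

$$\mathbb E[Z_n\mid\mathcal H_n]=0,\qquad |Z_n|\le M,\qquad \mathbb E[Z_nZ_n^{\top}\mid\mathcal H_n]\succeq\lambda I .$$

**Assumption 3.** Either $f$ has a $\beta$-Lipschitz gradient on $\mathcal B$, or $G\le\lambda/(4M)$.

Smooth losses thus need no condition on the strength of the noise. Nonsmooth losses are covered when the noise dominates the subgradients.

**An illustrative use case.** Take the regularized empirical risk of a fixed network with analytic activations and loss, with the training data ranging over a bounded set. These functions form one definable family. Minibatch sampling satisfies Assumption 2 when its covariance has full rank on $\mathcal B$, as is also required in [2].

Throughout, $c,C>0$ denote constants that depend only on $\mathcal F,d,R,G,M,\lambda,\beta$.

## 4. Analysis and results

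**Generalities.** Let $\mathcal Q=\arg\min f$. For $\delta>0$, the *global convergence time* is

$$\tau=\inf\{n:\operatorname{dist}(x_n,\mathcal Q)\le\delta\}.$$

Following [14, 17], define the barrier from $x$ and the *depth* of the landscape by

$$H(x)=\inf_\gamma\max_\gamma f-f(x),\qquad H=\sup\{H(x):f(x)\le\bar f+1\},$$

where $\gamma$ ranges over paths from $x$ to $\mathcal Q$. If $H(x)>0$, the component of a slightly higher sublevel set that contains $x$ misses $\mathcal Q$, and minimizing $f$ over it produces a spurious minimum. Hence $H=0$ when there are no spurious minima.

**The global convergence time of (SGD).** Our main result is the following.

**Theorem 1.** *Suppose that Assumptions 1–3 hold. If $\eta\le c$, $H\le c$, $\delta\ge C\eta$ and $f(x_0)\le\bar f$, then*

$$\mathbb P\big(\tau\le\eta^{-C}e^{CH/\eta}\big)\ge1-e^{-c/\eta}.$$

The dependence on the depth is optimal up to the constant.

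**Theorem 2.** *Suppose that Assumptions 1 and 2 hold, $\eta\le c$ and $f(x_0)\le\bar f+1$. If $C\eta\log(1/\eta)\le h\le\min\{H(x_0),1\}$ and $\delta\le ch$, then*

$$\mathbb P\big(\tau\le e^{ch/\eta}\big)\le e^{-ch/\eta}.$$

Each step has length $O(\eta)$, so we also have $\tau\ge c/\eta$ from a start at a fixed distance from $\mathcal Q$. When all local minima lie below $\bar f$ and $\delta=C\eta$, these three bounds give (1).

In the setting of [2], we obtain a bound on the mean.

**Corollary 1.** *Suppose that $f$ and the gradient oracle satisfy Assumptions 1 and 2 of [2]. Suppose also that $f$ is real-analytic and has no spurious minima. Then for every $x_0$ there is $C$ such that*

$$\mathbb E[\tau]\le\eta^{-C}$$

*for all small $\eta$ and all $\delta\ge C\eta$.*

## 5. Concluding remarks

On tame landscapes, degenerate saddles cost (SGD) only a polynomial factor, for every nondegenerate noise. The worst-case convergence time becomes superpolynomial when the depth of the spurious minima exceeds the scale $\eta\log(1/\eta)$.

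The exponent $C$ comes from o-minimal finiteness, and we have no effective bound for it. In view of the hardness results in [1, 10], one should not expect it to be independent of the dimension. We also do not treat unbounded or rank-deficient noise.

## Appendix A. Related work

**Langevin dynamics.** Besides [17], hitting times and functional inequalities for low-temperature Langevin dynamics are studied in [13, 27]. These works use a known Gibbs measure. The speed-up obtained by decaying the step-size under Gaussian noise is studied in [24].

**Saddle points and tame optimization.** Third-order saddles can be escaped by dedicated algorithms [1]. On tame functions, the stochastic subgradient method accumulates at critical points [6] and avoids active strict saddles under further regularity [3, 5]. It can nevertheless be attracted by non-minimizing points of nonsmooth functions [20, 21]. Lipschitz stratifications were used to analyze subgradient sequences in [4, 19], and Appendix C is in the same spirit.

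**Tools.** Slow coordinates near a smooth manifold of minimizers go back to Katzenberger [18]. Lipschitz stratifications are due to Mostowski [22], and were extended in [15, 23, 25]. Controlling a function by stratifying its graph together with a hyperplane is an idea from bi-Lipschitz contact equivalence [26]. Lipschitz vector fields cannot in general preserve all levels of a function [16], which is why Proposition B.3 allows exceptional scales. The nested convex sets in its proof are modelled on those of Lipschitz selection theory [9].

## Appendix B. Slow coordinates

### B.1. Outline of proof and conventions

This appendix constructs slow coordinates. Appendix C uses them to control the loss along the iterates, and Appendix D uses them to steer the iterates along nearly level paths. Appendix E combines these results.

"Boundedly many" means at most $C$, and the constants in $O(\cdot)$ have the same dependence as $C$. We use definable choice, monotonicity, uniform finiteness of components and Hardt triviality [7], always in families. The step-size is small, and step $n$ occurs at *time* $n\eta$.

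We replace $f$ by $\min\{f,\bar f+2\}$, which is definable and $G$-Lipschitz on $\mathbb R^d$. If the iterates leave $\{f<\bar f+2\}$, we continue them for this new function, with noise uniform on the sphere of radius $M$. Assumption 2 then holds at all times. Each estimate below holds for all such processes with a deterministic start, so it may be applied conditionally at stopping times.

We write $f_a=f-\langle a,\cdot\rangle$, and $F$ stands for any $f_a$ with $|a|\le3^dG$.

If $\nabla\psi$ is $\Lambda$-Lipschitz, Taylor's formula gives

$$\psi(x_n)=\psi(x_0)-\eta\sum_{k<n}\big(\langle\nabla\psi(x_k),v_k\rangle+O(\Lambda\eta)\big)+\mathcal M_n, \tag{B.1}$$

where $\mathcal M$ is a martingale. If $|\nabla\psi(x_k)|\le B$ before a stopping time that occurs by time $T$, Azuma's inequality bounds the probability that $|\mathcal M|$ has exceeded $u$ by then by $2\exp(-cu^2/(B^2T\eta))$.

### B.2. Lipschitz stratifications

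Let $X\subset\mathbb R^k$ range over a definable family of closed sets of fixed dimension less than $k$. By [15, §1.3], there is a definable family of filtrations by closed sets

$$\emptyset=X^{-1}\subset X^0\subset\dots\subset X^k=\mathbb R^k,\qquad X^{\dim X}=X^{k-1}=X,$$

which satisfy Mostowski's inequalities with a uniform constant. Each $X^j\setminus X^{j-1}$ is empty or a $C^1$ manifold of dimension $j$. Adding an isolated point to $X$, we may assume $X^0\neq\emptyset$.

Let $T_q$ be the tangent space at $q$, let $P_q$ be the orthogonal projection onto it, and put $d_j=\operatorname{dist}(\cdot,X^j)$. A Lipschitz field $V$ on $\mathbb R^k$ is *tangent on $K$* if $V(q)\in T_q$ for all $q\in K$. It is *stratified* if it is tangent everywhere. We use Mostowski's inequalities in the following form [25, Prop. 1.5], whose constant depends only on their constant and on $k$.

**(L)** *If $X^{j-1}\subset K\subset X^j$ and $V$ is tangent on $K$, then $V$ agrees on $K$ with a stratified field of Lipschitz constant at most $C\operatorname{Lip}(V)$.*

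We need three consequences.

**(S1)** If $q\in X^j\setminus X^{j-1}$ and $w\in T_q$, there is a stratified $W$ with $W(q)=w$ and $\operatorname{Lip}(W)\le C|w|/d_{j-1}(q)$. This is (L) with $K=X^{j-1}\cup\{q\}$. It follows that $\|P_q-P_{q'}\|\le C|q-q'|/d_{j-1}(q)$ on $X^j\setminus X^{j-1}$.

**(S2)** A stratified field is tangent to every definable $C^1$ submanifold of $X$ of dimension $\dim X$. Indeed, $X$ coincides with such a manifold near a dense set of its points.

**(S3)** For $1\le j<k$, cover $X^j\setminus X^{j-1}$ by a Whitney family of balls $Q$ centered on it, with radii $D=c\,d_{j-1}(\text{center})$. Split them into boundedly many colours, so that the balls $20Q$ of one colour are disjoint.

By (S1), the tangent spaces in $20Q$ are almost parallel. So each point of $X^j\cap Q$ lies on a *sheet* $Y\subset X^j$: a graph, over the disc of radius $10D$ in the tangent space at the center, with $C/D$-Lipschitz derivative. Each $Q$ has boundedly many sheets, since they meet a transversal affine subspace in isolated points.

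A *piece* is a union of sets $Y\cap Q$, with $Q$ ranging over one colour and at most one sheet per ball. For $j=0$, pieces and sheets are single points. Then $X$ is a union of a bounded number $m$ of pieces, which we order by dimension. For $q,q'$ in the same piece or the same sheet,

$$|P_q^\perp(q'-q)|\le C|q-q'|^2/d_{j-1}(q). \tag{B.2}$$

### B.3. Neutral vector fields

A field $W$ on $\mathbb R^d$ is *$\Lambda$-neutral for $(F,t)$* if $\operatorname{Lip}(W)\le\Lambda$ and

$$|\langle W(x),v\rangle|\le\Lambda|F(x)-t|\qquad\text{for all }x\text{ and all }v\in\partial F(x).$$

For $0<\mu\le1$, let $X_\mu\subset\mathbb R^d\times\mathbb R$ be the union of $\mathbb R^d\times\{0\}$ and the graph of $\mu(F-t)$. Let $W=(W',W'')$ be stratified for $X_\mu$. By (S2), $W''=0$ on the hyperplane, and $W''=\mu\langle W',\nabla F\rangle$ on the graph wherever $F$ is $C^1$. At such a point $q=(x,\mu(F(x)-t))$,

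$$|\langle W'(x,0),\nabla F(x)\rangle|\le |W''(q)|/\mu+C\mu\operatorname{Lip}(W)\,|F(x)-t| . \tag{B.3}$$

Now $|W''(q)|\le\mu\operatorname{Lip}(W)|F(x)-t|$, and $\partial F$ is the convex hull of limits of such gradients. Hence **the restriction $W'(\cdot,0)$ is $C\operatorname{Lip}(W)$-neutral**.

**Lemma B.1.** *For every $F$, $t$, Lipschitz field $V$ and point $y$, there is $\psi$ with $\nabla\psi(y)=V(y)$ such that $\nabla\psi-V$ is $C\operatorname{Lip}(V)$-neutral for $(F,t)$.*

*Proof.* We may assume $\operatorname{Lip}(V)=1$. Stratify $X_1$, regard $V$ as the field $(V(x),0)$ on $\mathbb R^{d+1}$, and put $q_0=(y,0)$. It suffices to find $\Psi$ such that $U=\nabla\Psi-V$ is stratified, $C$-Lipschitz and zero at $q_0$. We then take $\psi=\Psi(\cdot,0)$.

Start with a linear $\Psi$ of gradient $V(q_0)$ and correct it one piece at a time. Suppose that $U$ is tangent on the union $K$ of the previous pieces. Let the next piece $Z$ have dimension $j$, and set $\nu(q)=P_q^\perp U(q)$ on $Z$.

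By (L), $U$ agrees on $K$ with a stratified $C$-Lipschitz field $\tilde U$, and $\nu=P^\perp(U-\tilde U)$. Hence $|\nu(q)|\le C\operatorname{dist}(q,K\cup\{q_0\})$. If $j\ge1$, then also $|U-\tilde U|\le Cd_{j-1}$, so (S1) and (B.2) give

$$|\nu(q)-\nu(q')|\le C|q-q'|,\qquad|\langle\nu(q),q'-q\rangle|\le C|q-q'|^2\qquad(q,q'\in Z).$$

Consider the 1-jet with value $0$, whose gradient is $\nu$ on $Z$ and $0$ on $K\cup\{q_0\}$. It satisfies Whitney's $C^{1,1}$ conditions with constant $C$. By the Whitney–Glaeser theorem [12], it is the jet of a function with $C$-Lipschitz gradient. Subtracting that function from $\Psi$ makes $U$ tangent on $K\cup Z$. ∎

**Lemma B.2.**

*(a) For every $F$ and $z$ there is a set $S$ of boundedly many levels with the following property. If $\operatorname{dist}(t,S)\ge\Delta>0$, there is a field $V$ with $V(z)=0$, $\operatorname{Lip}(V)\le C/\Delta$ and*

$$|\langle V(x),v\rangle-1|\le C|F(x)-t|/\Delta\qquad(v\in\partial F(x)).$$

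*(b) Let $\gamma$ range over a definable family of arcs on compact intervals. For every $t$ there is a set $S$ of boundedly many parameters with the following property. If $\operatorname{dist}(s,S)\ge\Delta>0$, then $\gamma'(s)$ is the value at $\gamma(s)$ of a $C/\Delta$-neutral field for $(F,t)$.*

*Proof.* In (a) put $\gamma\equiv z$ and $\ell(s)=s$. In (b) put $\ell\equiv t$. For large $N$, stratify the union $X\subset\mathbb R^d\times\mathbb R^3$ of

$$\{(x,0,Ns,0)\},\qquad\{(x,F(x)-\ell(s),Ns,0)\},\qquad\{(\gamma(s),0,Ns,1/N)\}.$$

The third set is a connected component of $X$, so it lies in $X^1$. Let $S_N$ consist of the endpoints and non-$C^1$ parameters of $\gamma$, together with those $s$ for which $Ns$ is the third block of a point of $X^0$. Pass to a subsequence along which the points of $S_N$ converge in $[-\infty,\infty]$, and let $S$ be the set of finite limits.

Let $\operatorname{dist}(s,S)\ge\Delta$. For large $N$, (S1) gives a stratified field $W=(W_1,\dots,W_4)$ with $\operatorname{Lip}(W)\le C/(N\Delta)$ and value $(\gamma'(s)/N,0,1,0)$ at the corresponding point of the curve. By (S2), $W_2=0$ on the first set, and $NW_2=\langle NW_1,\nabla F\rangle-\ell'W_3$ on the second.

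Thus $V_N(x)=NW_1(x,0,Ns,0)$ is $C/\Delta$-Lipschitz and $V_N(\gamma(s))\to\gamma'(s)$. Moreover, locally uniformly in $x$,

$$|\langle V_N,\nabla F\rangle-\ell'|\le C|F-\ell(s)|/\Delta+o(1).$$

Take a limit by Arzelà–Ascoli. ∎

### B.4. Radial slow coordinates

The next result is what makes the final bound polynomial.

**Proposition B.3.** *Let $o\in\mathbb R^d$, $t\in\mathbb R$, $L>0$ and $0<\kappa<1$. For all $r\in2^{\mathbb Z}$, with at most $C(\kappa)$ exceptions, there are numbers $\omega_r$ with $\sum_r\omega_r\le\kappa$ and functions $\Theta_r$ such that:*

1. *$\nabla\Theta_r$ is $C$-neutral for $(f,t)$, with $C$ independent of $\kappa$;*
2. *$|\nabla\Theta_r(x)-(x-o)|\le\omega_rr$ on $B(o,r)$;*
3. *$|\langle\nabla\Theta_r(x),v\rangle|\le\omega_rL$ whenever $|f(x)-t|<L$ and $v\in\partial f(x)$.*

*Proof.* **Step 1: admissible velocities.** Fix a small $\epsilon$ and stratify $X_\epsilon$ for $F=f$. Identify $o$ with $(o,0)$, denote last coordinates by a double prime, and put $h=\epsilon L$. For $\sigma>0$, let

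$$\Gamma_0^\sigma(q)=\{u\in T_q:\ |u''|\le\sigma h\ \text{ if }\ |q''|\le h\}.$$

Let $\Lambda$ be a constant, chosen in Step 2. Define $\Gamma_{i+1}^\sigma(q)$ as the set of $u\in\Gamma_0^\sigma(q)$ such that, for every $\rho>0$, there is $b\in[-\Lambda,\Lambda]$ with

$$u+b(z-q)\in\Gamma_i^\sigma(z)+B(0,\sigma\rho)\qquad\text{for all }z\in B(q,\rho). \tag{B.4}$$

These sets are definable, convex and symmetric. They grow with $\sigma$ and shrink with $i$. Induction on $i$, with $b=0$, shows that

$$W(q)\in\Gamma_i^\sigma(q)\qquad\text{for every stratified }\sigma\text{-Lipschitz field }W. \tag{B.5}$$

**Step 2: most scales are good.** Call $r$ *good* if $q-o\in\Gamma_m^\epsilon(q)+B(0,\epsilon r)$ for all $q\in B(o,2r)$, and *bad* otherwise. We claim that at most $C\log(1/\epsilon)$ dyadic numbers are bad.

Write $\dot\phi=r\,d\phi/dr$. Say that a property holds for *most* $r$ if it fails on a set of $dr/r$-measure at most $C/\epsilon$. Two facts hold uniformly in definable families.

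- A bounded function $\phi$ has bounded variation, so $|\dot\phi|\le\epsilon$ for most $r$.
- A positive function $\rho$ satisfies $|\dot\rho|\le C\rho$ for most $r$. Indeed, by the preparation theorem [8], $\rho$ is piecewise of the form $A|r-r_0|^{\alpha}U(r)$, with $\frac12\le U\le2$ and $\alpha$ in a fixed finite set.

In particular, every definable curve $q(r)$ satisfies $\dot q\in\Gamma_0^\epsilon(q)$ for most $r$.

For each bad $r$, choose definably a point $q_m(r)$ witnessing this. Since $(q_m-o)/r$ is bounded, $|\dot q_m-(q_m-o)|\le\epsilon r$ for most bad $r$. For these $r$ we have $\dot q_m\notin\Gamma_m^\epsilon(q_m)$.

Suppose that $\dot q_{i+1}\notin\Gamma^\epsilon_{i+1}(q_{i+1})$ for most bad $r$. For most of them, we can choose definably a radius $\rho(r)$ at which (B.4) fails for every $b\in[-\Lambda,\Lambda]$. Where $b=\dot\rho/\rho$ lies in this interval, choose a point $q_i(r)\in B(q_{i+1},\rho)$ at which (B.4) fails for this $b$. Since $(q_i-q_{i+1})/\rho$ is bounded,

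$$|\dot q_i-\dot q_{i+1}-b(q_i-q_{i+1})|\le\epsilon\rho$$

for most of these $r$. Hence $\dot q_i\notin\Gamma_i^\epsilon(q_i)$ for them.

All these choices are definable with $\epsilon$ and $\Lambda$ among the parameters. So the bound $|\dot\rho|\le C\rho$ does not depend on $\Lambda$, and we fix $\Lambda$ larger than it. At $i=0$ we find that $\dot q_0\notin\Gamma_0^\epsilon(q_0)$ for most bad $r$. The bad set therefore has $dr/r$-measure at most $C/\epsilon$.

The bad set has boundedly many components. Consider the ratio of the endpoints of a component, and take its supremum over all parameters other than $\epsilon$. This is a finite definable function of $\epsilon$. By polynomial boundedness it is at most $\epsilon^{-C}$, which proves the claim.

**Step 3: correction along one piece.** Fix a good $r$ and put $\sigma_i=\epsilon^{2^{i-m}}$. For $i=m,\dots,0$, let $K$ be the union of the first $m-i$ pieces, and put $\mathsf d=\min\{r,\operatorname{dist}(\cdot,K)\}$. We construct $\Psi$, with $C$-Lipschitz gradient, such that

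$$\nabla\Psi(z)\in C\,\Gamma_i^{\sigma_i}(z)+B(0,C\sigma_i\mathsf d(z))\qquad\text{for all }z. \tag{B.6}$$

For $i=m$, take $\nabla\Psi(z)=\chi(|z-o|/r)(z-o)$, where the cutoff $\chi$ equals $1$ on $[0,1]$ and vanishes beyond $2$.

Assume (B.6) for $i+1$, with the corresponding $\mathsf d$. Put $\sigma=\sigma_i$, so that $\sigma_{i+1}=\sigma^2$. Let $Y$ be a sheet of the next piece, and let $Q$ be its ball, of radius $D$. If $Y$ is a point, take $Q=\mathbb R^{d+1}$ and $D=\infty$. In both cases $\mathsf d\le CD$ on $20Q$.

For $q\in Y$, put $u(q)=P_q\nabla\Psi(q)$. All the sets $\Gamma(q)$ lie in $T_q$, so (B.6), (S1) and (B.5) give

$$|\nabla\Psi(q)-u(q)|\le C\sigma^2\mathsf d(q),\qquad u(q)\in C\,\Gamma_{i+1}^{\sigma^2}(q). \tag{B.7}$$

For $z\in4Q$, let $p$ be a nearest point of $Y$, and put $y=z-p\perp T_p$ and $s=|y|$. We work in the tube $0<s\le10\sigma\mathsf d(z)$, where $s/D\le C\sigma$.

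Call a vector *acceptable* at $z$ if it lies in $C\Gamma_i^\sigma(z)+B(0,C\sigma s)$. Bounded linear combinations of acceptable vectors are acceptable. By (S1) and (B.5), so is every vector of $T_p$ of length $O(s)$.

Say that a function $\Phi$ *fits* at $z$ if $\nabla\Phi(z)$ is acceptable, $\nabla\Phi(z)=u(p)+O(s)$, and there is $b=O(1)$ such that

$$\Phi(z)=\Psi(p)+\tfrac12bs^2+O(\sigma s^2)\qquad\text{and}\qquad u(p)+by\ \text{ is acceptable}. \tag{B.8}$$

*(i) Local models fit.* Let $q\in Y$ and $\rho\le100\sigma\mathsf d(q)$. Take $b$ from (B.4) for $u(q)$ and the radius $20\rho$, and define

$$\Phi_{q,\rho}(z)=\Psi\big(q+P_q(z-q)\big)+\tfrac12b\,|P_q^\perp(z-q)|^2 .$$

We check that $\Phi_{q,\rho}$ fits at $z$ when $|z-q|\le5\rho$ and $s\ge\rho/3$.

The vector $u(q)+b(z-q)$ is acceptable by (B.4). The gradient $\nabla\Phi_{q,\rho}(z)$ differs from it by a vector of $T_q$ of length $O(s)$. Since $\|P_p-P_q\|\le C\sigma$, this gradient is acceptable too.

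Evaluating (B.4) at $p$ gives $P_p^\perp(u(q)+b(p-q))=O(\sigma^2s)$. By (B.2), it follows that $P_p^\perp u(q)=O(\sigma s)$. Also, $P_p(u(q)-u(p))=O(s)$ by (B.7) and (S1). Therefore $\nabla\Phi_{q,\rho}(z)=u(p)+O(s)$, and $u(p)+by$ is acceptable.

Finally, the vector $e=q+P_q(z-q)-p=P_qy-P_q^\perp(p-q)$ has length $O(s^2/D)$. Hence

$$\Psi(p+e)-\Psi(p)=\langle u(q),e\rangle+O(\sigma s^2)=\langle P_p^\perp u(q),y\rangle+O(\sigma s^2)=O(\sigma s^2).$$

Together with $P_q^\perp(z-q)=y+O(\sigma s)$, this proves (B.8).

*(ii) $\Psi$ itself fits where $s\ge\sigma\mathsf d(z)/4$.* There $\sigma^2\mathsf d=O(\sigma s)$, so the two conditions on $\nabla\Psi(z)$ hold. For $\theta\in[0,1]$, put $z_\theta=p+\theta y$ and write

$$\nabla\Psi(z_\theta)=g_\theta+O(\sigma s),\qquad g_\theta\in C\Gamma^{\sigma^2}_{i+1}(z_\theta).$$

Apply (B.4) to $g_\theta$ with radius $s$, and let $b_\theta$ be the resulting rate. Evaluating at $p$ gives $P_p^\perp g_\theta=\theta b_\theta y+O(\sigma^2s)$. Evaluating at $z$ then shows that $P_pg_\theta+b_\theta y$ is acceptable, and hence so is $u(p)+b_\theta y$.

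Integrating $\langle\nabla\Psi(z_\theta),y\rangle=\theta b_\theta s^2+O(\sigma s^2)$ over $\theta$ gives (B.8), with $b$ in the convex hull of the $b_\theta$.

*(iii) Patching.* Consider the pairs $B=(q,\rho)$, where $\rho$ is dyadic, $q$ belongs to a maximal $\rho/4$-separated subset of $Y$, and $\rho\le100\sigma\mathsf d(q)$. Set

$$\varphi_B(z)=\xi\big(|P_q(z-q)|/\rho\big)\,\zeta\big(|P_q^\perp(z-q)|/\rho\big).$$

Here $\xi$ and $\zeta$ are smooth cutoffs: $\xi=1$ on $[0,\frac12]$ and vanishes beyond $1$, while $\zeta=1$ on $[\frac34,3]$ and is supported in $[\frac12,4]$. In the tube, the $\varphi_B$ have bounded overlap and sum to at least $1$. Normalize them to a partition of unity $\chi_B$.

Their gradients have almost no angular component around $Y$. Precisely,

$$s^2\nabla\chi_B(z)=\alpha_By+w_B+O(\sigma s),\qquad\alpha_B=O(1),\quad w_B\in T_p,\quad|w_B|\le Cs. \tag{B.9}$$

Let $\Phi_B=\Phi_{q,\rho}$ if $\rho\le\sigma\mathsf d(q)$, and $\Phi_B=\Psi$ otherwise. By (i) and (ii), $\Phi_B$ fits on the support of $\chi_B$. Define $\tilde\Psi=\sum_B\chi_B\Phi_B$ in the tube, and $\tilde\Psi=\Psi$ elsewhere. The two definitions agree where $s\ge6\sigma\mathsf d$.

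Fix $z$ in the tube. Let $b_B$ be the rate in (B.8) for $\Phi_B$, and let $b_*$ be one of these rates. Since $\sum_B\nabla\chi_B=0$,

$$\nabla\tilde\Psi(z)=\sum_B\chi_B\nabla\Phi_B+\tfrac12\sum_B(b_B-b_*)\,s^2\nabla\chi_B+O(\sigma s).$$

Each $(b_B-b_*)y$ is a difference of acceptable vectors. By (B.9), **$\nabla\tilde\Psi(z)$ is therefore acceptable**.

The functions $\Phi_B$ differ by $O(s^2)$, and their gradients by $O(s)$. So $\nabla\tilde\Psi$ is locally $C$-Lipschitz off $Y$. It extends continuously to $Y$ with value $u$, and is thus $C$-Lipschitz on $4Q$. Moreover,

$$|\tilde\Psi-\Psi|\le C\sigma^2\mathsf d^2,\qquad|\nabla(\tilde\Psi-\Psi)|\le C\sigma\mathsf d. \tag{B.10}$$

Multiply $\tilde\Psi-\Psi$ by a cutoff equal to $1$ on $2Q$ and supported in $3Q$. This preserves (B.10) and the Lipschitz bound. Add the result to $\Psi$, for every sheet of the piece. These corrections have disjoint supports.

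It remains to check (B.6) for $i$, with the new distance function $\mathsf d'$. In $2Q$ we have $\min\{s,\mathsf d\}\le C\mathsf d'$. There the error is $O(\sigma s)$ in the tube, it is zero on $Y$ by (B.7), and outside the tube it is $O(\sigma^2\mathsf d)=O(\sigma\min\{s,\mathsf d\})$. Outside the balls $2Q$ we have $\mathsf d\le C\mathsf d'$, and (B.10) suffices.

**Step 4: conclusion.** At $i=0$ we have $K=X_\epsilon$. By (B.6), $\nabla\Psi$ is stratified, and its last component is $O(\sigma_0h)$ on the graph over $\{|f-t|\le L\}$. By (B.3) and (B.10), the function $\Theta_r=\Psi(\cdot,0)$ has properties 1–3 with $\omega_r=C\epsilon^{\alpha}$, where $\alpha=2^{-m}$.

Discard the dyadic scales that are bad for $\epsilon=2^{-k_0}$. For each remaining $r$, use $\epsilon=2^{-k}$, where $k\ge k_0$ is the first integer such that $r$ is bad for $2^{-k-1}$. By Step 2, these scales contribute at most $\sum_{k\ge k_0}Ck2^{-\alpha k}$ to $\sum_r\omega_r$. If there is no such $k$, then $\omega_r$ can be made arbitrarily small. Taking $k_0$ large gives $\sum_r\omega_r\le\kappa$. ∎

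## Appendix C. Descent

**Lemma C.1.** *Let $h\ge\eta$ and $\rho>0$. The probability that the iterates leave $B(x_0,\rho)$ within time $c\rho^2/h$, with $|f-f(x_0)|\le h$ at all earlier steps, is at most $Ce^{-h/\eta}$.*

*Proof.* If $\rho\le C\eta$, the event is impossible for small $c$. So assume $\rho\ge C\eta$. Let $\mathcal C$ be the class of functions $\psi$ such that $\psi(x_0)=0$, $|\nabla\psi|\le3$ on the ball, and $\nabla\psi$ is $1/\rho$-neutral for $(f,f(x_0))$.

We first show that, on every connected set $\mathcal P\subset B(x_0,\rho)$ of diameter at least $\rho$, some $\psi\in\mathcal C$ oscillates by at least $c_1\rho$. Stratify $X_1$ for $(f,f(x_0))$ and view $\mathcal P$ in the hyperplane. For a small constant $\kappa$, let $j\le d$ be maximal such that some $z\in\mathcal P$ has $d_{j-1}(z)\ge r:=\kappa^{2j}\rho$. Then $d_j\le\kappa^2r$ on $\mathcal P$.

Choose points of $\mathcal P$ at distances $0,\kappa r,\dots,m\kappa r$ from $z$. Two of them, $z_1$ and $z_2$, have nearest points of $X^j$ in the same piece. By (B.2), the direction $e$ of $z_2-z_1$ is within $C\kappa$ of the tangent space there.

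By (S1) and Lemma B.1, there is $\psi$ with $C/r$-neutral gradient and $|\nabla\psi(z_1)-e|\le C\kappa$. For small $\kappa$, this gives $\psi(z_2)-\psi(z_1)\ge\kappa r/2$. Normalizing $\psi$ proves the assertion.

By Arzelà–Ascoli, $\mathcal C$ contains a $c_1\rho/8$-net of bounded size for the uniform norm on the ball. Take for $\mathcal P$ the polygonal trajectory up to its exit. Then some member of the net has changed by $c_1\rho/4$ at an iterate inside the ball.

The drift term of this function in (B.1) is at most $CTh/\rho$ by time $T$. So by time $T=c\rho^2/h$, its martingale has reached $c_1\rho/8$. Azuma's inequality and a union bound conclude. ∎

**Proposition C.2.** *If $h\ge C\eta\log(1/\eta)$, then for every $N$,*

$$\mathbb P\Big(\max_{n\le N}f(x_n)\ge f(x_0)+h\Big)\le Ne^{-ch/\eta}.$$

*Proof.* A *$j$-chart* at $y$, with radius $\rho\le2R$, slope $\theta>0$ and tolerance $\epsilon$, consists of a $j$-dimensional subspace $E$, a vector $a\in E$ with $|a|\le(3^j-1)G$, and fields $W_w$ depending linearly on $w\in E$. For unit vectors $w$ we require

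$$|W_w(y)-w|\le\epsilon,\qquad\operatorname{Lip}(W_w)\le\epsilon/\rho,\qquad|\langle W_w(x),v-a\rangle|\le\epsilon\theta .$$

The last condition is imposed for $x\in B(y,2\rho)$ with $|f_a(x)-f_a(y)|\le\theta\rho$, and for $v\in\partial f(x)$.

We prove the following statement by downward induction on $j$.

**(U$_j$)** *For each $A\ge1$ there are $\epsilon,c,C$ with the following property. Take a $j$-chart at $x_0$ with tolerance $\epsilon$, with $|a|\le A\theta$, and with $h:=\theta\rho\ge C\eta\log(1/\eta)$. Then the probability that $f_a(x_n)\ge f_a(x_0)+h/A$ for some $n\le N$ with $x_0,\dots,x_{n-1}\in B(x_0,\rho)$ is at most $Ne^{-ch/\eta}$.*

The proposition is (U$_0$) with $A=1$ and $\rho=2R$.

**A regular level.** By Lemma B.2(a), there are a constant $c_0$, a level $t$ and a field $V$ with the following properties, where $\Delta=c_0h/A$. The interval $[t-\Delta,t+\Delta]$ lies between $f_a(x_0)$ and $f_a(x_0)+h/A$, and

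$$V(x_0)=0,\qquad\operatorname{Lip}(V)\le1/\Delta,\qquad|\langle V,v-a\rangle-1|\le|f_a-t|/\Delta.$$

We will take $\kappa$ small in terms of $A$, and then $\epsilon$ small in terms of $\kappa$ and $A$. Put $h'=\kappa\Delta$, and let $y\in B(x_0,\rho)$ satisfy $|f_a(y)-t|\le h'$. It suffices to show that a run started at $y$ has the following property, except with probability $e^{-ch/\eta}$:

$$f_a\text{ falls below }f_a(y)\text{ before it reaches }f_a(y)+h'/2. \tag{C.1}$$

Indeed, on a trajectory that reaches $t+\Delta$, property (C.1) fails from the last preceding step with $f_a\le t$. A union bound over this step gives (U$_j$).

**A chart of higher rank.** Choose $w\in E$ such that $V'=V-W_w$ satisfies $V'(y)\perp E$. Then $|w|\le2\rho/\Delta$, $|V'(y)|\le2\rho/\Delta$ and $\operatorname{Lip}(V')\le2/\Delta$. Also,

$$|\langle V',v-a\rangle-1|\le5\kappa\qquad\text{on }B(x_0,2\rho)\cap\{|f_a-t|\le4h'\}.$$

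In particular $V'(y)\ne0$. If $j=d$, no such $y$ exists, and (U$_d$) follows. Otherwise, put

$$\theta'=1/|V'(y)|,\qquad e=\theta'V'(y),\qquad\rho'=h'/\theta',\qquad a'=a+\theta'e .$$

We have $c_0\theta/(2A)\le\theta'\le2\cdot3^jG$ and $\rho'\le2\kappa\rho$. Both $|a|$ and $|a'|$ are at most $A_1\theta'$, where $A_1=1+2A^2/c_0$.

On $B(y,2\rho')$ we have $|\theta'V'-e|\le4\kappa$. On this ball, $|f_{a'}-f_{a'}(y)|\le h'$ implies $|f_a-t|\le4h'$. So the fields $W_w+\alpha\theta'V'$ define a $(j+1)$-chart at $y$ on $E\oplus\mathbb Re$. It has vector $a'$, radius $\rho'$, slope $\theta'$ and tolerance $20\kappa$.

**Descent in that chart.** Run from $y$ until $|f_a-f_a(y)|\ge h'/2$, or the iterates leave $B(y,\rho')$, or $\lfloor T/\eta\rfloor$ steps have passed. Here $T=\gamma\rho'/\theta'$, with $\gamma\le1/4$ depending only on $A_1$. Before the stop we have $|f-f(y)|\le2A_1h'$. Each of the next three statements fails with probability at most $\eta^{-C}e^{-ch/\eta}$.

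1. For $\gamma$ small, the iterates do not leave $B(y,\rho')$. This is Lemma C.1.
2. We have $f_{a'}(x_n)\le f_{a'}(y)+\gamma h'/8$. This is (U$_{j+1}$) with parameter $\max\{A_1,8/\gamma\}$, which applies once $\kappa$ is small.
3. We have $\langle e,x_n-y\rangle\le-\theta'n\eta/2+\gamma\rho'/8$.

To prove the third statement, apply Lemma B.1 to $\theta'V'$ at $y$, for $(f_a,t)$. Before the stop, the resulting $\psi$ satisfies

$$\langle\nabla\psi,v\rangle\ge(1-C\kappa A_1)\theta',\qquad|\psi(x)-\psi(y)-\langle e,x-y\rangle|\le C\kappa\rho',$$

with $C$ independent of $A$ and $\kappa$. Now use (B.1) and Azuma's inequality with $u=\gamma\rho'/16$.

Statements 2 and 3 give

$$f_a(x_n)-f_a(y)\le\gamma h'/4-\theta'^2n\eta/2$$

up to the stop. The right side is always less than $h'/2$, and it is negative at $n=\lfloor T/\eta\rfloor$. This proves (C.1). The factor $\eta^{-C}$ is absorbed because $h\ge C\eta\log(1/\eta)$. ∎

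**Lemma C.3.** *Let $S$ be the set from Lemma B.2(a) for $F=f$ and $z=0$. Suppose that $C\eta\log(1/\eta)\le L\le1$ and $f(x_0)\le\bar f+1$. With probability at least $1/2$, within $\eta^{-C}$ steps the iterates reach a point where $f\le f(x_0)$ and $\operatorname{dist}(f,S)<L$.*

*Proof.* Suppose that the current level $t$ has $\operatorname{dist}(t,S)\ge L$. Lemmas B.2(a) and B.1 give $\psi$ with $\nabla\psi(0)=0$ and $\operatorname{Lip}(\nabla\psi)\le C/L$, such that $\langle\nabla\psi,v\rangle\ge1/2$ on $\{|f-t|\le cL\}$.

This set lies in $\mathcal B$, where $\psi$ oscillates by at most $C/L$. By (B.1), the iterates leave the set within time $C/L$. By Proposition C.2, they leave it downwards. The total failure probability is at most $e^{-cL/\eta}\le\eta^2$. Since $f$ is bounded below, at most $C/L$ repetitions are needed. ∎

## Appendix D. Transitions

### D.1. Steering

Put $b_0=\lambda/(4M)$.

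**Lemma D.1.** *Let $Y_{n+1}=Y_n+\eta(b_n+\zeta_n)$, where $b_n$ is known at step $n$, $|b_n|\le b\le b_0$, and $\zeta_n$ satisfies Assumption 2. Let $|Y_0-y|\le\rho$.*

*(a) Fix $\kappa\in(0,1)$ and let $\rho\ge C\eta$. With probability at least $e^{-C(1+b\rho/\eta)}$, the process reaches $B(y,\kappa\rho)$ within time $2\min\{\rho/b,\rho^2/\eta\}$, while staying within $\kappa\rho$ of the segment $[Y_0,y]$.*

*(b) There is a constant $C_0$ such that, if $\rho\le1$, the process reaches $B(y,C_0\eta)$ within time $4\rho/b$ with probability at least $\eta^Ce^{-Cb\rho/\eta}$.*

*Proof.* For a large constant $K$, put

$$w=b+K\eta/\rho,\qquad N=\lceil\rho/(w\eta)\rceil,\qquad u_n=(y-Y_0)/(N\eta)-b_n.$$

For $\rho\ge C\eta$ we have $|u_n|\le3b_0$. Let $\Sigma_n$ be the conditional covariance of $\zeta_n$. Then

$$\mathcal D=\prod_{n<N}\big(1+\langle\Sigma_n^{-1}u_n,\zeta_n\rangle\big)$$

is the density of a probability measure $\mathbb Q$, under which $\zeta_n$ has conditional mean $u_n$.

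Under $\mathbb Q$, the process $Y_n-Y_0-\frac nN(y-Y_0)$ is a martingale with variance at most $2M^2\rho^2/K$. By Doob's inequality, the event in (a) has $\mathbb Q$-probability at least $1/2$. Also,

$$\mathbb E[\mathcal D^2]\le\exp(4w^2N/\lambda)\le e^{C(1+b\rho/\eta)}.$$

The Cauchy–Schwarz inequality gives (a). Iterating (a) with $\kappa=1/2$ gives (b). ∎

We will apply this lemma to $Y_n=\Phi(x_n)$, where $D\Phi$ is surjective, has singular values in $[1/C,C]$, and is $C/r$-Lipschitz. If $\eta/r$ is small, the hypotheses hold with modified $\lambda,M$ and with $b=\sup|D\Phi\,v|+C\eta/r$, provided this $b$ is small. If they hold only up to a stopping time, the conclusions hold with the alternative that this time comes first.

Fix $t\le\bar f+1$, and let $C\eta\log(1/\eta)\le L\le c$. Write $x\leadsto_Ly$ if every run started in $B(x,C_0\eta)$ enters

$$B(y,C_0\eta)\cup\{f\le t-L\}$$

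within $\eta^{-C}$ steps, with probability at least $e^{-CL/\eta}$. Boundedly many such moves can be composed. For fixed $K\ge1$, the relation $\leadsto_{KL}$ implies $\leadsto_L$.

**Lemma D.2.** *Fix $K\ge1$. If $|x-y|\le KL$ and $f(x)\le t+KL$, then $x\leadsto_Ly$.*

*Proof.* Within time $CL$ the iterates move by $O(L)$. Suppose first that $G\le b_0$, or that $f$ is smooth and $|\nabla f(x)|\le b_0/2$. Then $|v_n|\le b_0$ during that time, and Lemma D.1(b) applies to $Y_n=x_n$.

Otherwise, by Assumption 3, $f$ is smooth and $\nabla f(x_n)=\nabla f(x)+O(L)$, with $|\nabla f(x)|>b_0/2$. By (B.1), with probability at least $1/2$ the loss falls below $t-L$ within time $CL$. ∎

### D.2. Following a nearly level path

**Proposition D.3.** *If $x$ and $y$ are joined by a path in $\{f\le t+L\}$, then $x\leadsto_Ly$.*

*Proof.* Neutrality refers to $(f,t)$. A *$j$-frame* at $y$, with radius $\varrho$ and tolerance $\epsilon$, consists of a $j$-dimensional subspace $E$ and fields $W_w$ depending linearly on $w\in E$. We require that $W_w$ be $|w|/\varrho$-neutral and that $|W_w(y)-w|\le\epsilon|w|$.

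By downward induction on $j\le d$, we find $\epsilon_j>0$ for which the following holds.

**(H$_j$)** *Suppose that $y$ has a $j$-frame of radius $\varrho\le1$ and tolerance $\epsilon_j$, and that $x$ is joined to $y$ in $B(y,\epsilon_j\varrho)\cap\{f\le t+L\}$. Then $x\leadsto_Ly$.*

For $j=0$ we take $\varrho=\infty$, so that (H$_0$) is the proposition.

We use (H$_{j+1}$) in the following *chain form*. Fix $K$, and consider a path in $\{f\le t+KL\}$ of diameter at most $Kr$. If all its points have $(j+1)$-frames of radius $r/K$ and tolerance $\epsilon_{j+1}/2$, then its endpoints are related by $\leadsto_L$.

To see this, cover the path by boundedly many open balls of radius $cr$. Each ball meets the sublevel set in boundedly many components, and (H$_{j+1}$) applies inside each component. A chain of boundedly many intersecting components joins the two endpoints.

Write $\epsilon=\epsilon_j$. Constants multiplying $\epsilon$, $\sqrt\epsilon$ or $\kappa$ below do not depend on these numbers. Reaching $\{f\le t-L\}$ always counts as success, and we leave this alternative implicit. By Lemma D.2, we may assume that $\epsilon\varrho/L$ is large.

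**Step 1: matching the slow coordinates.** For $j=0$, skip this step and let $x'$ be the starting point. For $j\ge1$, apply Lemma B.1 at $y$ to the fields of an orthonormal basis of $E$. This gives a map $\Psi:\mathbb R^d\to E$ with $\Psi(y)=0$, whose components have $C/\varrho$-neutral gradients. On balls of radius $O(\sqrt\epsilon\varrho)$ around $y$, we have $D\Psi=P_E+O(\sqrt\epsilon)$.

Stop the run when it leaves $B(y,C\sqrt\epsilon\varrho)\cap\{t-L<f<t+3L\}$. Apply Lemma D.1(b) to $\Psi(x_n)$, with $b=CL/\varrho$ and $\rho=C\epsilon\varrho$. With probability at least $\eta^Ce^{-C\epsilon L/\eta}$, within time $C\epsilon\varrho^2/L$ the run reaches $\{|\Psi|\le C\eta\}$ or is stopped.

By Lemma C.1 and Proposition C.2, the probability of leaving the ball or of rising to $t+3L$ during that time is at most $\eta^{-C}e^{-cL/\eta}$. For small $\epsilon$, this is less than half of the preceding bound.

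Hence, with probability at least $e^{-CL/\eta}$, we reach a point $x'$ with $|\Psi(x')|\le C\eta$. This point is joined to $y$ in $B(y,C\sqrt\epsilon\varrho)\cap\{f\le t+4L\}$.

If $|x'-y|\le L$, Lemma D.2 finishes the proof. This covers the case $j=d$. Otherwise $|P_E(x'-y)|\le C\sqrt\epsilon|x'-y|$. After rotating $E$ by an angle $O(\sqrt\epsilon)$, we may assume that

$$x'\in\mathcal A:=y+E^\perp .$$

The frame then has tolerance $O(\sqrt\epsilon)$ at every point used below.

**Step 2: retraction onto $\mathcal A$.** Define $w(p)\in E$ by $P_EW_{w(p)}(p)=P_E(p-y)$. Along the flow $\dot p=-W_{w(p)}(p)$, the vector $P_E(p-y)$ decays exponentially. The orbit of $p$ has length at most $2|P_E(p-y)|$, and the limit map is a continuous retraction onto $\mathcal A$. By neutrality and Grönwall's lemma, $f-t$ changes by a factor of at most $2$ along each orbit.

So $x'$ and $y$ are joined in $\mathcal A\cap B(y,C\sqrt\epsilon\varrho)\cap\{f\le t+8L\}$. By Hardt triviality, the joining path can be taken from a definable family.

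**Step 3: reduction to radial arcs.** Split this path into boundedly many $C^1$ arcs, each parametrized by a coordinate with speed at most $\sqrt d$. Split them further at the parameters given by Lemma B.2(b), and at the midpoints between consecutive ones.

It is now enough to traverse, in either direction, an arc $\gamma:[0,s_*]\to\mathcal A$ with the following two properties, where $o=\gamma(0)$.

- We have $s\le|\gamma(s)-o|\le\sqrt d\,s$.
- The point $\gamma(s)$ has a $(j+1)$-frame of radius $cs$ and tolerance $O(\sqrt\epsilon)$. It is obtained by adjoining the direction $\gamma'(s)\perp E$ to the given frame.

Fix any $K$. Lemma D.2 traverses $\gamma([0,KL])$, and the chain form traverses any portion $\gamma([s,Ks])$.

Apply Proposition B.3 at $o$, with width $12L$ and a small $\kappa$. Also apply Hardt triviality to the function $|\cdot-o|$ on

$$\mathcal Z=\mathcal A\cap\{f\le t+24L\}.$$

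Each of these excludes boundedly many scales, which we cross using the chain form. What remains is a bounded number of *runs* of consecutive dyadic radii. These runs lie above $KL$, and are separated from all excluded scales by a factor of at least $100\sqrt d$.

**Step 4: crossing a run.** Let the run go from radius $r_1$ to radius $r_2$, and let $z_1,z_2\in\gamma$ satisfy $|z_i-o|=r_i$. Define $\Psi$ as in Step 1, but at the point $o$.

To pass from a radius $r$ to the next radius $r'\in\{r/2,2r\}$, use the map

$$\Phi=\big(\Psi,\ (\Theta_{8r}-\Theta_{8r}(o))/r\big).$$

On $B(o,8r)$, its derivative is within $O(\sqrt\epsilon+\kappa)$ of that of $\big(P_E(x-o),|x-o|^2/(2r)\big)$. So $D\Phi$ has singular values in $[1/C,C]$ on

$$\mathcal R_r=\big\{r/4\le|x-o|\le4r,\ \ |P_E(x-o)|\le|x-o|/10\big\}.$$

Start from a point where $|\Psi|$ and $\big||x-o|-r\big|$ are at most $r/1000$. Use Lemma D.1(a), with a thin tube, to steer $\Phi(x_n)$ to $(0,r'^2/(2r))$. The iterates then stay in $\mathcal R_r$, and their endpoint satisfies the same starting conditions for $r'$.

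While $|f-t|<12L$, the drift bound $b$ satisfies

$$br\le C\big(Lr/\varrho+\omega_{8r}L+\eta\big).$$

The run has $O(\log(1/\eta))$ radii, with $\sum r/\varrho\le C\sqrt\epsilon$ and $\sum\omega_{8r}\le\kappa$. Therefore, with probability at least

$$\eta^C\exp\big(-C(\sqrt\epsilon+\kappa)L/\eta\big), \tag{D.1}$$

either all these steps succeed or $f$ first rises to $t+10L$. The run takes at most $\eta^{-C}$ steps and starts below $t+9L$. By Proposition C.2, the second alternative has probability at most $\eta^{-C}e^{-cL/\eta}$. For small $\epsilon$ and $\kappa$, this is less than half of (D.1).

Let $x''$ be the endpoint of a successful run. Retract its polygonal trajectory onto $\mathcal A$, and continue along $\gamma$ from $z_1$ to $z_2$. This joins the retraction of $x''$ to $z_2$ within $\mathcal Z$, inside an annulus over which $\mathcal Z$ is a product. These two points are therefore also joined in $\mathcal Z\cap\{r_2/2\le|x-o|\le2r_2\}$.

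Prepending the orbit of $x''$ gives a path from $x''$ to $z_2$ in $\{f\le t+24L\}$. It lies in the same shell, and its points satisfy $|P_E(x-o)|\le|x-o|/5$. At each point $z$ of this path, the field

$$\big(\nabla\Theta_{8r_2}-W_{P_E(z-o)}\big)\big/\,|P_E^\perp(z-o)|$$

is $C/r_2$-neutral. Its value at $z$ is within $O(\sqrt\epsilon+\kappa)$ of a unit vector orthogonal to $E$. So it extends the frame at $z$ to a $(j+1)$-frame, and the chain form gives $x''\leadsto_Lz_2$.

We have used boundedly many moves, which proves (H$_j$). ∎

## Appendix E. Finite-time analysis

*Proof of Theorem 1.* Let $L=C(H+\eta\log(1/\eta))$, and start from any point with $f\le\bar f+1$. By Lemma C.3, with probability at least $1/2$ we reach a point $x$, no higher than the start, whose level $t$ satisfies $|t-s|<L$ for some $s\in S$.

By the definition of $H$, the point $x$ is joined to some $y\in\mathcal Q$ in $\{f\le t+2L\}$. By Proposition D.3, with probability at least $e^{-CL/\eta}$ we then enter $B(y,C_0\eta)$ or $\{f\le t-2L\}$.

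In the second case $f<s-L$, and we repeat the procedure. The next element of $S$ that we meet is smaller than $s$, so there are at most $|S|\le C$ rounds. Consequently,

$$\mathbb P(\tau\le N)\ge p,\qquad N=\eta^{-C},\quad p=e^{-CL/\eta}.$$

Now let $f(x_0)\le\bar f$, and make $k=\lceil1/(p\eta)\rceil$ consecutive attempts. By Proposition C.2, the loss stays below $\bar f+1$ during these $kN$ steps, except with probability $kNe^{-c/\eta}$. On that event, the modification of the process made in Section B.1 is never used. Therefore

$$\mathbb P(\tau>kN)\le(1-p)^k+kNe^{-c/\eta}.$$

Here $kN\le\eta^{-C}e^{CH/\eta}$. When $\eta$ and $H$ are small, the right side is at most $e^{-c'/\eta}$. ∎

*Proof of Theorem 2.* Consider the polygonal trajectory up to step $\tau$, followed by a segment of length at most $\delta$ to $\mathcal Q$. This path rises by at least $h$. So some iterate up to step $\tau$ satisfies

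$$f\ge f(x_0)+h-G\delta-C\eta\ge f(x_0)+h/2 .$$

Proposition C.2 gives $\mathbb P(\tau\le N)\le Ne^{-2ch/\eta}$ for a suitable $c$. Take $N=\lfloor e^{ch/\eta}\rfloor$. ∎

*Proof of Corollary 1.* We now work with the original $f$. The assumptions of [2] give the following properties.

- Both $f$ and $|\nabla f|$ are coercive, and $\nabla f$ is globally Lipschitz.
- The noise is centered and locally bounded, with uniformly bounded second moment.
- The noise covariance is continuous and positive definite.

Choose $\bar f\ge f(x_0)$ such that $|\nabla f|\ge2$ outside $\{f\le\bar f\}$. Then Assumptions 1–3 hold and $H=0$. By Theorem 1, a run started in $\{f\le\bar f\}$ has $\tau\le N=\eta^{-C}$ with probability at least $1/2$.

By smoothness, the expected increment of $f$ in one step is always at most $C\eta^2$. Outside $\{f\le\bar f\}$, it is at most $-\eta$. So after $N$ steps, the expected number of further steps needed to return to this set is at most $C(1+N\eta^2)/\eta$.

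Each attempt, including this return, thus takes at most $\eta^{-C}$ steps in expectation. The expected number of attempts is at most $2$. ∎
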